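\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\allowdisplaybreaks

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cO{\mathcal{O}}
\newcommand\cK{\mathcal{K}}
\newcommand\cR{\mathcal{R}}
\newcommand\cI{\mathcal{I}}
\newcommand\GL{\mathsf{GL}}
\newcommand\rmd{\,\mathrm{d}}
\newcommand\rmi{\mathrm{i}}
\newcommand\fin{\mathrm{fin}}
\newcommand\el{\mathrm{ell}}
\newcommand\cusp{\mathrm{cusp}}
\newcommand\triv{\mathbf{1}}
\newcommand\ms[1]{\mathscr{#1}}
\newcommand\gs{\mathfrak{g}}
\newcommand\leg[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\orb{orb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
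\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Beyond endoscopy for the symmetric square: A short proof]{Beyond endoscopy for the symmetric square: A short proof via Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Langlands' \emph{Beyond Endoscopy} program seeks to read the poles of automorphic $L$-functions from averages of the trace formula. Cheng recently gave an asymptotic formula of this kind for the symmetric square on $\GL_2$ over $\QQ$, for test functions that make the trace formula simple. We give a short proof of that formula, with some corrections to its leading constant. We also lower the exponent of the error term from $\frac56+\frac43\varrho$ to $\frac34+\frac32\varrho$, where $\varrho$ is a bound towards the Ramanujan conjecture. The proof expands the class numbers in Gauss sums, which Poisson summation reproduces unchanged, and concludes with a lattice point count and the P\'olya--Vinogradov inequality.
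\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $S=\{\infty,q_1,\dots,q_r\}$ be a finite set of places of $\QQ$ containing $2$. Let $\pi$ be a cuspidal representation of $\GL_2$ over $\QQ$, unramified outside $S$, with Hecke eigenvalues $a_\pi(n)$ and central character $\chi_\pi$. The identity
\[
\sum_{\gcd(n,S)=1}\frac{a_\pi(n^2)}{n^s}=\frac{L^S(s,\pi,\mathrm{Sym}^2)}{L^S(2s,\chi_\pi^2)}
\]
ties the mean value of $a_\pi(n^2)$ to the pole of the symmetric square at $s=1$, and hence to dihedral forms. Langlands \cite{Lan04} proposed to find such poles from the geometric side of the trace formula, and Sarnak \cite{Sar01} suggested averaging over integers rather than primes.

Venkatesh \cite{Ven04} did this for the symmetric square with the Kuznetsov formula. Deng and Wu \cite{DW26} have since derived the functional equation in level one from the Petersson and Kuznetsov formulas. With the Arthur--Selberg trace formula, Altu\u{g} \cite{Alt15,Alt20} treated the standard representation by an approximate functional equation and Poisson summation. Cheng extended this framework to allow ramification \cite{Che25} and then treated the symmetric square \cite{Che26}. For all symmetric powers in level one, Warade \cite{War26} studies the zero frequency in the trace variable.

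\subsection{Main result in this paper}
We use the test functions of \cite{Che26}. Let $Z_+$ be the group of positive real scalar matrices. Fix $f_{q_i}\in C_c^\infty(\GL_2(\QQ_{q_i}))$ and $f_\infty\in C^\infty(Z_+\backslash\GL_2(\RR))$. As in \cite{Che26}, $f_\infty$ need not have compact support, and it is understood to be a function to which the trace formula and the germ expansion of orbital integrals apply (cf.\ \cite{FL11}). For $n$ prime to $S$ and $p\notin S$, let $f_p^n$ be $p^{-v_p(n)/2}$ times the characteristic function of the integral matrices whose determinant has valuation $v_p(n)$. The product $f^n$ of these local functions satisfies
\[
I_\cusp(f^n)=\sum_\pi a_\pi(n)\prod_{v\in S}\Tr\pi_v(f_v).
\]
An integrable $f_v$ is called \emph{supercuspidal} if its integral over every two-sided translate of the upper unipotent subgroup is zero.

\begin{assumption}\label{ass}
The function $f_\infty$ is supercuspidal. The function $f_{q_1}$ either is supercuspidal or has elliptic support.
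\end{assumption}

\begin{theorem}\label{thm:main}
Let $0\leq\varrho<1/6$ be a bound towards the Ramanujan conjecture, and let Assumption~\ref{ass} hold. With $\ms A,\ms B,\ms C$ as in Theorem~\ref{thm:constants}, we have
\[
\sum_{\substack{n<X\\ \gcd(n,S)=1}}I_\cusp(f^{n^2})=(\ms A+\ms B+\ms C)X+O_{f_\infty,f_{q_i},\varepsilon}\bigl(X^{\frac34+\frac32\varrho+\varepsilon}\bigr)
\qquad\text{for every }\varepsilon>0.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{Che26} the range is $\varrho<1/8$ and the exponent is $\frac56+\frac43\varrho$, which is larger than ours throughout that range. Moreover, we use $\varrho$ only for those $\pi$ with $\Tr\pi_\infty(f_\infty)\neq0$. For these, $\pi_\infty$ is in the discrete series. By Deligne's theorem \cite{Del74} the error is therefore $O(X^{3/4+\varepsilon})$ unconditionally.
\end{remark}

\begin{remark}
The constants are those of \cite{Che26} with three amendments, which we explain in Section~\ref{subsec:relation}. Two numerical factors in $\ms A$ are corrected. The sum $\ms B$ includes the terms with $\xi=0$, which come from a residue omitted there. The series $\ms C$ is summed by analytic continuation. Since the leading coefficient is unique, the printed value is valid only when these amendments leave the total unchanged.
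\end{remark}

\subsection{An overview of the proof}
The elliptic part is a weighted sum of values $L^S(1,t^2-4ca^2)$ of Zagier's $L$-function. From Altu\u{g} we take the use of an approximate functional equation to smooth the orbital integrals. From Cheng we take the semilocal setting, the variables $(c,t,a)$ and the rescaling by the modulus.

We depart from \cite{Che26} by expanding $L^S(s,\Delta)/\zeta^S(2s)$ in place of $L^S(s,\Delta)$, and putting the factor $\zeta^S(2s)$ into the cutoff function. The coefficients $g_m$ are then averages of Gauss sums, and completing the square shows that $g_m(t^2-4ca^2)$ is its own finite Fourier transform (Lemma~\ref{lem:gauss}). This replaces the study of Kloosterman sums and series in \cite[Sections 5--7]{Che26}. The new cutoff function is also nearly constant at the origin (Lemma~\ref{lem:afe}), which replaces the double contour shifts of \cite[Section 4]{Che26}.

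Two more steps shorten the analysis. First, we regard $(t,a)$ as an element of a quadratic algebra. Averaging over its multiplicative group bounds the Fourier transforms at all places of $S$ at once. Second, we work with the coefficients of the symmetric square itself and return to $a_\pi(n^2)$ only at the end. The sums over the modulus are then ordinary character sums, and no subconvexity bound is needed.

The coefficients $g_m$ are classical \cite{Zag77,SY13}. They arise from Kloosterman sums in the Petersson formula approach \cite{BF18,DW26}, where the factor $\zeta(2s)$ is inserted in the same way. Lemma~\ref{lem:gauss} is a version of the computation that produces the dual form in the circle method for quadrics \cite{HB96}.

The results we quote are the simple trace formula, the standard evaluation of its volumes and unramified orbital integrals, the germ expansions, Zagier's functional equation and the P\'olya--Vinogradov inequality. No result of \cite{Che26} enters the proof.

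\subsection{Notations}
\begin{itemize}
\item $\ZZ^S=\ZZ[1/q_1\cdots q_r]$, $\QQ_{S_\fin}=\prod_i\QQ_{q_i}$, $\ZZ_{S_\fin}=\prod_i\ZZ_{q_i}$ and $\QQ_S=\RR\times\QQ_{S_\fin}$. The subscripts $\infty$ and $q$ mark the two components. The measure is Lebesgue measure times the Haar measure giving $\ZZ_{S_\fin}$ volume $1$.
\item $\|y\|=|y|_\infty|y|_q$, where $|y|_q=\prod_i|y|_{q_i}$. For $0\neq y\in\ZZ^S$, this is the prime-to-$S$ part of $|y|_\infty$, a positive integer.
\item $\psi$ is the character of $\QQ_S/\ZZ^S$ that equals $\mathrm{e}^{2\pi\rmi y}$ on $\RR$. Under $\psi$, the lattice $\ZZ^S$ is self-dual of covolume $1$.
\item The letters $d,k,l,m,n$ denote positive integers prime to $S$. For $\nu\in\ZZ^r$ we put $q^\nu=\prod_iq_i^{\nu_i}$.
\item $\chi$ is a character of $\ZZ_{S_\fin}^\times$, also viewed as a Dirichlet character. The volume of $\ZZ_{S_\fin}^\times$ is $\kappa=\prod_i(1-q_i^{-1})$. A superscript $S$ removes the Euler factors in $S$.
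\item A tilde denotes the Mellin transform, and $(\sigma)$ is the line $\Re s=\sigma$. Implied constants may depend on the test functions and on fixed exponents, but never on the parameters $A,T,X$.
\end{itemize}

\section{Preliminaries}

\subsection{The partial Zagier $L$-function}
For any $\Delta\in\ZZ^S$, including $0$, put
\[
\lambda_m(\Delta)=\sum_{\substack{kl^2=m\\ l^2\mid\Delta}}l\leg{\Delta/l^2}{k},\qquad
L^S(s,\Delta)=\sum_m\frac{\lambda_m(\Delta)}{m^s},
\]
and
\[
g_m(\Delta)=\frac1m\sum_{b\in(\ZZ/m)^\times}\gs_m(b)\,\psi\Bigl(-\frac{b\Delta}{m}\Bigr),\qquad
\gs_m(b)=\sum_{y\bmod m}\psi\Bigl(\frac{by^2}{m}\Bigr).
\]
As $m$ is odd, these Gauss sums have modulus $\sqrt m$. Thus $|g_m(\Delta)|\leq\sqrt m$. Trivially $|\lambda_m(\Delta)|\leq m$.

\begin{lemma}\label{lem:coeff}
We have $\lambda_m(\Delta)=\sum_{d^2\mid m}g_{m/d^2}(\Delta)$.
\end{lemma}
\begin{proof}
By orthogonality, $R_m(\Delta)=\sum_{k\mid m}g_k(\Delta)$ counts the square roots of $\Delta$ modulo $m$, so it is multiplicative in $m$. For $p\notin S$ and $Y=p^{-s}$, let $Z(\Delta)=(1+Y)^{-1}\sum_iR_{p^i}(\Delta)Y^i$. Counting roots gives
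\[
Z(\Delta)=\Bigl(1-\leg{\Delta}{p}Y\Bigr)^{-1}\quad\text{if }p^2\nmid\Delta,\qquad
Z(\Delta)=1+pY^2Z(\Delta/p^2)\quad\text{if }p^2\mid\Delta .
\]
The Euler factor of $L^S(s,\Delta)$ obeys the same recursion. Hence $L^S(s,\Delta)=\zeta^S(2s)\sum_mg_m(\Delta)m^{-s}$.
\end{proof}

If $\delta\neq0$ is an $S$-unit $D$ times a square in $\ZZ^S$, write $\chi_\delta=\leg{D}{\cdot}$. Put $\rho_\chi(\delta)=1$ if $\delta$ has this form and $\chi=\chi_\delta$. Put $\rho_\chi(0)=\frac12$ if $\chi^2=\triv$. In all other cases put $\rho_\chi(\delta)=0$.

\begin{lemma}\label{lem:pv}
For fixed $\chi$, all $\delta\in\ZZ^S$ and all $Y>0$,
\[
\sum_{m\leq Y}\chi(m)\lambda_m(\delta)-\kappa\rho_\chi(\delta)Y\ll
\begin{cases}\|\delta\|^{1/2+\varepsilon}\min(1,Y),&\delta\neq0,\\ \min(Y^{1/2},Y),&\delta=0.\end{cases}
\]
\end{lemma}
\begin{proof}
The sum is empty if $Y<1$, so let $Y\geq1$. For $\delta=0$ it equals $\sum_{l\leq\sqrt Y}l\chi(l)^2$, and partial summation gives the claim. For $\delta\neq0$ it equals
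\[
\sum_{l^2\mid\delta}l\chi(l)^2\sum_{k\leq Y/l^2}\chi(k)\leg{\delta/l^2}{k}.
\]
The inner summand is a Dirichlet character of modulus $O(\|\delta\|/l^2)$, and it is principal exactly when $\rho_\chi(\delta)=1$. If it is not principal, the inner sum is $O(\|\delta\|^{1/2+\varepsilon}/l)$ by the P\'olya--Vinogradov inequality. If it is principal, then $\|\delta\|=n^2$ for some $n$, and the inner sum is
\[
\kappa\,\frac{Y}{l^2}\,\frac{\boldsymbol\phi(n/l)}{n/l}+O(n^\varepsilon),
\]
where $\boldsymbol\phi$ is Euler's function. We conclude by $\sum_{l\mid n}\boldsymbol\phi(n/l)=n$ and the divisor bound.
\end{proof}

\subsection{Singularities of the orbital integrals}
For $\Delta\in\QQ_p^\times$, let $\epsilon_p(\Delta)$ be $1$, $-1$ or $0$ according as the quadratic algebra generated by $\sqrt\Delta$ is split, inert or ramified. Put $|\Delta|_p'=|\Delta/D|_p$, where $D$ is the discriminant of that algebra. Both $\epsilon_p(\Delta)$ and $|\Delta|_p'/|\Delta|_p$ depend only on the square class of $\Delta$. On $\QQ_S^\times$ we write
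\[
\epsilon(\Delta)=(\epsilon_{q_i}(\Delta))_i,\qquad |\Delta|_q'=\prod_i|\Delta|_{q_i}',\qquad \|\Delta\|'=|\Delta|_\infty|\Delta|_q'\asymp\|\Delta\|.
\]
For regular semisimple $\gamma$ with trace $t$, determinant $N$ and $\Delta=t^2-4N$, normalize the orbital integrals by
\[
\theta_\infty(t,N)=\Bigl|\frac\Delta N\Bigr|^{1/2}\orb(f_\infty;\gamma),\qquad
\theta_p(t,N)=\Bigl(\frac{|\Delta|_p'}{|N|_p}\Bigr)^{1/2}\frac{\orb(f_p;\gamma)}{1-\epsilon_p(\Delta)/p}.
\]
Put $\theta_q=\prod_i\theta_{q_i}$ and $\theta_\infty^+(\tau)=\theta_\infty(\tau,1/4)$. Note that $\theta_\infty(zt,z^2N)=\theta_\infty(t,N)$ for $z>0$.

We recall the germ expansions \cite{Sha72,She79}; see \cite[Section 2.2]{Che25} for these coordinates. At a prime $p\in S$ there are $\varphi_0,\varphi_1\in C_c^\infty(\QQ_p\times\QQ_p^\times)$ with
\begin{equation}\label{eq:germp}
\theta_p(t,N)=\varphi_0(t,N)+\varphi_1(t,N)\,\frac{1-\epsilon_p(\Delta)}{1-\epsilon_p(\Delta)/p}\sqrt{|\Delta|_p'}.
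\end{equation}
At the real place, $\theta_\infty^+$ is a smooth function plus a smooth multiple of $\max(1-\tau^2,0)^{1/2}$. In particular every $\theta_v$ extends continuously to $\Delta=0$.

Under Assumption~\ref{ass} the hyperbolic orbital integrals of $f_\infty$ and $f_{q_1}$ vanish. So $\theta_\infty=0$ where $\Delta\geq0$, and $\theta_{q_1}=0$ where $\epsilon_{q_1}(\Delta)=1$. The smooth part of $\theta_\infty^+$ then vanishes to infinite order at $\pm1$ and can be absorbed into the other part. Also, by the Weyl integration formula, $\int\theta_\infty^+$ is a multiple of $\int f_\infty$, which is zero by supercuspidality. Thus
\begin{equation}\label{eq:germinf}
\theta_\infty^+(\tau)=\varphi(\tau)\max(1-\tau^2,0)^{1/2}\ \text{ with }\varphi\in C_c^\infty(\RR),\qquad \int_\RR\theta_\infty^+(\tau)\rmd\tau=0.
\end{equation}

\subsection{The elliptic part of the trace formula}
Under Assumption~\ref{ass} the simple trace formula \cite{GJ79} says that $I_\cusp(f^n)$ equals a constant times $\sum_{z\in\QQ^\times}f^n(z)$, plus the sum
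\[
I_\el(f^n)=\sum_\gamma\vol(\gamma)\prod_v\orb(f_v^n;\gamma)
\]
over the elliptic conjugacy classes. For $f^{n^2}$ the central sum has $O(1)$ nonzero terms $z=\pm nq^\nu$, each of size $O(1/n)$.

Write $\Delta=D\sigma^2$ with $D$ a fundamental discriminant. With the measures of \cite[Section 2.1]{Che25}, we have $\vol(\gamma)=2|D|^{1/2}L(1,\leg{D}{\cdot})$. Let $p\notin S$ and $i=v_p(\sigma)$. The orbital integral of $f_p^n$ vanishes unless $t\in\ZZ_p$ and $v_p(N)=v_p(n)$, in which case it is
\[
p^{-v_p(n)/2}\Bigl(1+\Bigl(1-\leg Dp\frac1p\Bigr)(p+\dots+p^i)\Bigr);
\]
see \cite[Lemma 1]{Lan04}. The outer bracket is $p^i$ times the ratio of the Euler factors at $p$ of $L^S(1,\Delta)$ and $L(1,\leg D\cdot)$. The product formula therefore gives
\begin{equation}\label{eq:elliptic}
I_\el(f^n)=2\sum_{\nu\in\ZZ^r}\sum_{t\in\ZZ^S}\theta_\infty(t,nq^\nu)\,\theta_q(t,nq^\nu)\,L^S(1,t^2-4nq^\nu).
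\end{equation}
Here and below, only the terms with negative discriminant are present.

Next we separate the central characters. Put
\[
\widehat\theta_q(\chi,t,N)=\int_{\ZZ_{S_\fin}^\times}\theta_q(zt,z^2N)\overline{\chi(z)}\rmd z,
\]
so that $\theta_q$ is the finite sum $\kappa^{-1}\sum_\chi\widehat\theta_q(\chi,\cdot,\cdot)$. Each $\widehat\theta_q(\chi,\cdot,\cdot)$ comes from test functions that again satisfy Assumption~\ref{ass}, namely the corresponding central averages of the $f_{q_i}$. Let $I_\chi(n)$ be $I_\el(f^{n^2})$ for these test functions. Since the spectral side converges absolutely and $a_\pi(n^2)\ll n^{2\varrho+\varepsilon}$, we have
\begin{equation}\label{eq:reduce}
I_\cusp(f^{n^2})=\kappa^{-1}\sum_\chi I_\chi(n)+O(1/n),\qquad I_\chi(n)\ll n^{2\varrho+\varepsilon}.
\end{equation}

\subsection{The approximate functional equation}
As in \cite{Alt15,Che26}, let $\widetilde F(s)=K_s(2)/(sK_0(2))$, where $K_s$ is the modified Bessel function. This function is odd and decays rapidly in vertical strips. Its only pole is a simple one at $0$, with residue $1$. For $\epsilon\in\{0,\pm1\}^r$ put
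\[
\gamma_\epsilon(s)=\pi^{\frac12-s}\frac{\Gamma(\frac{1+s}2)}{\Gamma(1-\frac s2)}\prod_{i=1}^r\frac{1-\epsilon_iq_i^{s-1}}{1-\epsilon_iq_i^{-s}}.
\]
For negative $\Delta\in\ZZ^S$, the function $L^S(s,\Delta)$ is Zagier's $L$-function of the discriminant $-\|\Delta\|'$ with the Euler factors in $S$ removed. By \cite[Proposition 3]{Zag77} it is entire, has polynomial growth in vertical strips, and satisfies
\begin{equation}\label{eq:fe}
L^S(1-s,\Delta)=(\|\Delta\|')^{s-\frac12}\,\gamma_{\epsilon(\Delta)}(s)\,L^S(s,\Delta).
\end{equation}
Define $H_\epsilon$ and $W_\epsilon$ as the inverse Mellin transforms, along the line $(1)$, of
\[
\widetilde H_\epsilon(s)=\widetilde F(s)+\widetilde F(1+s)\gamma_\epsilon(1+s),\qquad
\widetilde W_\epsilon(s)=\zeta^S(2+2s)\widetilde H_\epsilon(s).
\]
Thus $W_\epsilon(y)=\sum_dd^{-2}H_\epsilon(d^2y)$. In the notation of \cite{Che26}, $H_\epsilon(y)=F(y)+yV_{1,\epsilon}(y)$.

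\begin{lemma}\label{lem:afe}
Let $\epsilon_1\neq1$.
\begin{enumerate}
\item If $\Delta\in\ZZ^S$ is negative and $\epsilon(\Delta)=\epsilon$, then
\[
L^S(1,\Delta)=\sum_m\frac{g_m(\Delta)}{m}\,W_\epsilon\biggl(\frac{m}{\sqrt{\|\Delta\|'}}\biggr).
\]
\item For all $i,L\geq0$ we have $(y\frac{\mathrm d}{\mathrm dy})^iW_\epsilon(y)\ll\min(1,y^{-L})$. The same holds for $H_\epsilon$.
\item For $0<\sigma<2$ and all $y>0$ we have $W_\epsilon(y)=\zeta^S(2)+O(y^\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $C=\|\Delta\|'$. By Cauchy's theorem,
\[
L^S(1,\Delta)=\frac1{2\pi\rmi}\Bigl(\int_{(1)}-\int_{(-2)}\Bigr)\widetilde F(s)C^{s/2}L^S(1+s,\Delta)\rmd s
=\frac1{2\pi\rmi}\int_{(1)}\widetilde H_\epsilon(s)C^{s/2}L^S(1+s,\Delta)\rmd s.
\]
In the second step we replaced $s$ by $-1-s$ on the line $(-2)$, and used \eqref{eq:fe} and the oddness of $\widetilde F$. Lemma~\ref{lem:coeff} now gives (1).

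We claim that the only pole of $\widetilde W_\epsilon$ in $\Re s>-2$ is the simple pole at $0$, whose residue is $\zeta^S(2)$. The pole of $\zeta^S(2+2s)$ at $s=-\frac12$ is cancelled, because $\gamma_\epsilon(\frac12)=1$ and hence $\widetilde H_\epsilon(-\frac12)=0$. The other candidates lie on $\Re u=0$, where $u=1+s$. Combining the Euler factors of $\zeta^S(2u)$ with the denominators of $\gamma_\epsilon(u)$ gives the quotients $(1-q_i^{-2u})/(1-\epsilon_iq_i^{-u})$, which are entire. The first of these vanishes at $u=0$ since $\epsilon_1\neq1$, and this cancels the pole of $\widetilde F(u)$. The claim follows.

Moving the contour to $(-\sigma)$ gives (3). For (2), move it far to the right if $y\geq1$, and to $(-\frac14)$ if $y<1$.
\end{proof}

\section{Poisson summation on a quadratic algebra}\label{sec:poisson}

Fix $\chi$. Let $c$ run over the numbers for which $4c$ is a positive divisor of $q_1\cdots q_r$. These represent the positive $S$-units modulo squares. For each $c$ put
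\[
E=\QQ[j]/(j^2-4c),\qquad \cO=\ZZ^S[j],\qquad E_S=E\otimes\QQ_S=E_\infty\times E_q.
\]
For $x=t+aj$ and $w=\alpha+\xi j$ put
\[
Q(x)=t^2-4ca^2,\qquad \langle x,w\rangle=t\xi+a\alpha,\qquad \delta=Q(w)=\alpha^2-4c\xi^2.
\]
The form $Q$ is the norm of $E$, and $\langle x,w\rangle$ is the coefficient of $j$ in $xw$. Hence $\langle xy,w\rangle=\langle y,xw\rangle$. The lattice $\cO\subset E_S$ is self-dual of covolume $1$ for $\mathrm dx=\mathrm dt\rmd a$. Define
\[
\theta(x)=\theta_\infty(t,ca^2)\,\widehat\theta_q(\chi,t,ca^2),\qquad
\Theta(x)=\theta(x)\,W_{\epsilon(Q(x))}\biggl(\frac1{\sqrt{\|Q(x)\|'}}\biggr),
\]
with $\theta(x)=0$ if $\|a\|=0$, and $\Theta(x)=0$ if $\|Q(x)\|=0$. The dependence on $c$ and $\chi$ is suppressed.

Let $T\geq1$. Choose a smooth $h\geq0$ supported in $[1,1+1/T]$, with $\widetilde h(0)=1$ and $h^{(i)}\ll T^{i+1}$. For $A>0$ put
\[
\phi_A(x)=h\Bigl(\frac{\|a\|}A\Bigr)\Theta(x),\qquad
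\widehat\phi_A(w)=\int_{E_S}\phi_A(x)\psi(-\langle x,w\rangle)\rmd x.
\]
The function $\phi_A$ has compact support, and it is continuous by Lemma~\ref{lem:afe}(2). This section proves the following summation formula.

\begin{theorem}\label{thm:poisson}
Let $J_\chi(n)=\sum_{d^2\mid n}\chi(d)^2I_\chi(n/d^2)$. Then, with absolute convergence,
\[
\sum_nJ_\chi(n)\,h\Bigl(\frac nA\Bigr)=\sum_c\sum_{w\in\cO}\sum_m\chi(m)\lambda_m(\delta)\,\widehat\phi_{A/m}(w).
\]
\end{theorem}

\subsection{Estimate of the semilocal Fourier transform}
Let $\cK\subset E_q$ be the support of $\widehat\theta_q(\chi,t,ca^2)$. It is compact, and $|a|_q\asymp1$ on it. The function $h(\|a\|/A)\theta(x)$ vanishes outside
\[
\cR_A=\{x\in E_S:\ Q(x_\infty)<0,\ x_q\in\cK,\ A\leq\|a\|\leq A(1+1/T)\}.
\]
For every $\beta>0$ we have
\begin{equation}\label{eq:volume}
T\int_{\cR_A}\|Q(x)\|^{\frac\beta2-1}\rmd x\ll A^\beta .
\end{equation}
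Indeed, fix $x_q$. By homogeneity the integral over $t_\infty$ is a constant times $|a|_\infty^{\beta-1}$, and $|a|_\infty\asymp A$ ranges over an interval of length $O(A/T)$. The remaining integral over $\cK$ converges, because over each $\QQ_{q_i}$ the form $Q$ is either anisotropic or a product of two coordinates.

\begin{proposition}\label{prop:fourier}
Let $\eta\geq0$. Then
\[
\sum_{\substack{w\in\cO\\ \delta\neq0}}\|\delta\|^\eta|\widehat\phi_A(w)|\ll T^{2+2\eta}A^\beta\quad\text{for }\beta>0,\qquad
\sum_{\substack{w\in\cO\\ \delta=0}}|\widehat\phi_A(w)|\ll TA^\beta\quad\text{for }\beta\geq2.
\]
Both bounds remain true if $W$ is replaced by $H$ in the definition of $\Theta$.
\end{proposition}
\begin{proof}
The only property of $W$ that we use is Lemma~\ref{lem:afe}(2), so the last assertion will follow as well. Fix an integer $L$, large in terms of $\eta$ and $\beta$, and put
\[
M(x)=T\,\triv_{\cR_A}(x)\min(1,\|Q(x)\|)^L.
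\]

\emph{Step 1: regularity under multiplication.} Identify the algebra $E_\infty$ with $\RR\times\RR$ by $x_{1,2}=t\pm2\sqrt c\,a$. Put $\partial_i=x_i\,\partial/\partial x_i$ and $\tau=t_\infty/(2\sqrt c\,a_\infty)$. Where $Q(x_\infty)<0$, we have $|\tau|<1$, $\theta_\infty(t,ca^2)=\theta_\infty^+(\pm\tau)$ and
\[
\partial_i\tau=\pm\frac{1-\tau^2}2,\qquad \partial_i\log\|a\|=\frac{1\pm\tau}2,\qquad \partial_i\log\|Q(x)\|'=1.
\]
The operator $(1-\tau^2)\,\mathrm d/\mathrm d\tau$ preserves the smooth multiples of $(1-\tau^2)^{1/2}$. So \eqref{eq:germinf} and Lemma~\ref{lem:afe}(2) give
\begin{equation}\label{eq:symbol}
\partial_1^{i_1}\partial_2^{i_2}\phi_A(x)\ll T^{i_1+i_2}M(x)\qquad(x\in E_S^\times).
\end{equation}

Next let $P$ be a fixed large power of $q_1\cdots q_r$, and let $U=1+P\ZZ_{S_\fin}[j]$. Multiplication by $U$ changes $Q$ by the square of a unit. It preserves $|a|_q$ on $\cK$, and it preserves the functions $\varphi_0(t,ca^2)$ and $\varphi_1(t,ca^2)$ of \eqref{eq:germp}, which are locally constant with compact support. Hence $\phi_A$ is $U$-invariant.

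\emph{Step 2: a pointwise bound.} Choose $\omega=\omega_\infty\otimes\triv_U$, with $\omega_\infty$ smooth and supported in $[1,2]^2$, such that $\int\omega(y)\|Q(y)\|^{-1}\rmd y=1$. Substitute $x\mapsto xy$ in the integral defining $\widehat\phi_A(w)$; the Jacobian is $\|Q(y)\|$. Averaging over $y$ gives
\[
\widehat\phi_A(w)=\int_{E_S^\times}\int_{E_S}\omega(y)\phi_A(xy)\,\psi(-\langle y,xw\rangle)\rmd y\rmd x.
\]
By $U$-invariance, the integral over $y_q$ vanishes unless $(xw)_q$ lies in $\Lambda=P^{-1}\ZZ_{S_\fin}[j]$. Put
\[
\Omega(z)=\triv_\Lambda(z_q)\,(1+|z_\infty|/T)^{-L},
\]
where $|\cdot|$ is the maximum norm on $\RR^2$. If $|(xw)_\infty|>T$, we integrate by parts $L$ times in $y_\infty$ using \eqref{eq:symbol}; otherwise we estimate trivially. In both cases the inner integral is $\ll\Omega(xw)\int_{[1,2]^2\times U}M(xy)\rmd y$. For these $y$ we have $\Omega(xw)\asymp\Omega(xyw)$. Undoing the substitution, we obtain
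\begin{equation}\label{eq:pointwise}
\widehat\phi_A(w)\ll\int_{E_S^\times}M(x)\,\Omega(xw)\rmd x.
\end{equation}

\emph{Step 3: counting.} Fix an invertible $x\in\cR_A$. If $(xw)_q\in\Lambda$, then
\begin{equation}\label{eq:norm}
\|Q(x)\|\,\|\delta\|=\|Q(xw)\|\ll|(xw)_\infty|^2.
\end{equation}
For $B>0$, consider the nonzero $w\in\cO$ with $(xw)_q\in\Lambda$ and $|(xw)_\infty|\leq B$. We claim that $O(B^2/\|Q(x)\|)$ of them have $\delta\neq0$, and that $O(BA/\|Q(x)\|)$ of them have $\delta=0$.

\underline{\emph{Case 1:}} $c\neq1/4$. Then $E$ is a field, so $\|\delta\|\geq1$ for all $w\neq0$. The points $(xw)_\infty$ with $w\in\cO$ and $(xw)_q\in\Lambda$ form a subgroup of $\RR^2$. By \eqref{eq:norm}, its nonzero elements have length $\gg\|Q(x)\|^{1/2}$. The claim follows by comparing areas.

\underline{\emph{Case 2:}} $c=1/4$. The coordinates $x_{1,2}=t\pm a$ now identify $E_S$ with $\QQ_S\times\QQ_S$ and $\cO$ with $\ZZ^S\times\ZZ^S$. The numbers $(x_iw_i)_\infty$ with $w_i\in\ZZ^S$ and $(x_iw_i)_q\in P^{-1}\ZZ_{S_\fin}$ form a subgroup of $\RR$. Its nonzero elements have absolute value $\gg\|x_i\|$, since $\|w_i\|\geq1$. So there are $O(B/\|x_i\|)$ nonzero choices for $w_i$. The claim follows because $\delta=w_1w_2$, $\|x_1\|\,\|x_2\|=\|Q(x)\|$ and $\|x_i\|\ll A$.

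Summing over $B=T,2T,4T,\dots$ and using \eqref{eq:norm}, we get
\[
\sum_{\delta\neq0}\|\delta\|^\eta\,\Omega(xw)\ll\Bigl(\frac{T^2}{\|Q(x)\|}\Bigr)^{1+\eta},\qquad
\sum_{\delta=0}\Omega(xw)\ll1+\frac{TA}{\|Q(x)\|}.
\]
Insert these bounds into \eqref{eq:pointwise}. On $\cR_A$ we have $M(x)\leq T\|Q(x)\|^{\sigma}$ for any $0\leq\sigma\leq L$. For the three resulting terms take $\sigma=\eta+\beta/2$, $\sigma=\beta/2-1$ and $\sigma=(\beta-1)/2$ respectively. Then \eqref{eq:volume} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poisson}}
\begin{lemma}\label{lem:gauss}
For every $w\in\cO$,
\[
\sum_{x\in\cO/m\cO}g_m(Q(x))\,\psi\Bigl(\frac{\langle x,w\rangle}m\Bigr)=m\,g_m(Q(w)).
\]
\end{lemma}
\begin{proof}
Insert the definition of $g_m$ and complete the squares in $t$ and $a$. The left side becomes
\[
\frac1m\sum_{b\in(\ZZ/m)^\times}\gs_m(b)\,\gs_m(-b)\,\gs_m(4cb)\,\psi\Bigl(-\frac{b'Q(w)}m\Bigr),\qquad b'\equiv(16cb)^{-1}\pmod m.
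\]
Here $\gs_m(b)\gs_m(-b)=m$. Also $\gs_m(4cb)=\gs_m(b')$, since $4cb\equiv(8cb)^2b'$. Summing over $b'$ in place of $b$ gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Each determinant $n^2q^\nu$ equals $ca^2$ for exactly one $c$ and two $a\in\ZZ^S$, and then $\|a\|=n$. So \eqref{eq:elliptic} gives the finite sum
\[
\sum_nI_\chi(n)\,h\Bigl(\frac nA\Bigr)=\sum_c\sum_{x\in\cO}h\Bigl(\frac{\|a\|}A\Bigr)\theta(x)L^S(1,Q(x)).
\]
We have $\theta(x)=\chi(m)\theta(x/m)$ and $\|Q(x)\|'=m^2\|Q(x/m)\|'$. By Lemma~\ref{lem:afe}(1), the right side equals
\[
\sum_c\sum_m\frac{\chi(m)}m\sum_{x\in\cO}g_m(Q(x))\,\phi_{A/m}\Bigl(\frac xm\Bigr).
\]
Apply Poisson summation on each coset of $m\cO$. This is valid because $\phi_{A/m}$ is continuous with compact support and its Fourier transform is summable over $\cO$ by Proposition~\ref{prop:fourier}. Lemma~\ref{lem:gauss} then yields
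\[
\sum_nI_\chi(n)\,h\Bigl(\frac nA\Bigr)=\sum_c\sum_m\chi(m)\sum_{w\in\cO}g_m(\delta)\,\widehat\phi_{A/m}(w).
\]
Finally replace $A$ by $A/d^2$, multiply by $\chi(d)^2$, sum over $d$ and use Lemma~\ref{lem:coeff}. Proposition~\ref{prop:fourier} with $\beta=3$ gives the absolute convergence.
\end{proof}

\section{Contribution of the $\delta=0$ terms}

For large $A$ the second bound of Proposition~\ref{prop:fourier} is too weak. We improve it by keeping the terms with $\delta=0$ together.

\begin{theorem}\label{thm:isotropic}
Let $\beta>1/2$. Then $\widehat\phi_A(0)$ and $\sum_{\delta=0}\widehat\phi_A(w)$ are both $O(TA^\beta)$.
\end{theorem}

\subsection{Preparations}
\begin{lemma}\label{lem:riemann}
Let $1/2<\beta<1$. Uniformly for $t\in\QQ_S$ and $a\in\QQ_S^\times$,
\[
\sum_{u\in\ZZ^S}\theta(u+t+aj)\ll\|a\|^{\beta-1}.
\]
\end{lemma}
\begin{proof}
We may assume that $a_q$ lies in a fixed compact subset of $\QQ_{S_\fin}^\times$. The Fourier transform of $t\mapsto\theta(t+aj)$ at $\xi\in\ZZ^S$ is a product of local factors, which we bound in turn.

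The Fourier transform of $\max(1-\tau^2,0)^{1/2}$ at $y$ is $J_1(2\pi y)/(2y)\ll(1+|y|)^{-3/2}$, where $J_1$ is the Bessel function. Convolution with a Schwartz function preserves this bound. By \eqref{eq:germinf}, the real factor is therefore $\ll|a|_\infty(1+|a\xi|_\infty)^{-3/2}$, and it vanishes at $\xi=0$.

At a prime $p\in S$ the factor is $O(\max(1,|\xi|_p)^{-3/2})$. To see this, let $|\xi|_p$ be large and put $z=1/(p\xi)$. Translating $t$ by $z$ multiplies the additive character by a nontrivial $p$-th root of unity. So the factor is
\[
\ll\int_{\QQ_p}|\theta_p(t+z,ca^2)-\theta_p(t,ca^2)|\rmd t,
\]
where $\theta_p$ now denotes the $p$-component of $\widehat\theta_q$. The translation changes $\Delta=t^2-4ca^2$ by $O(|z|_p)$ on the support, and it does not change $\varphi_0$ or $\varphi_1$. By \eqref{eq:germp} the integrand vanishes unless $|\Delta|_p\ll|z|_p$. This set of $t$ has measure $O(|z|_p)$ because $|a|_p\asymp1$, and on it the integrand is $O(|z|_p^{1/2})$.

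Write $\xi\neq0$ in lowest terms as $b/q^\nu$, with $b\in\ZZ$ and all $\nu_i\geq0$. Since $1<2-\beta<3/2$, Poisson summation bounds our sum by a constant times
\[
\sum_{b\neq0}\sum_{\nu\geq0}|a|_\infty\Bigl(\frac{|ab|_\infty}{q^\nu}\Bigr)^{\beta-2}(q^\nu)^{-3/2}
=|a|_\infty^{\beta-1}\sum_{b\neq0}|b|^{\beta-2}\sum_{\nu\geq0}(q^\nu)^{\frac12-\beta}\ll\|a\|^{\beta-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:isotropic}}
For $A\leq1$ the theorem follows from Proposition~\ref{prop:fourier}. So let $A\geq1$; we may then assume $\beta<1$. By Lemma~\ref{lem:afe}(3) with $\sigma=2-\beta$,
\[
\Theta=\zeta^S(2)\,\theta+\Theta_1,\qquad\text{where }\Theta_1(x)\ll|\theta(x)|\,\|Q(x)\|^{\frac\beta2-1}\text{ on }E_S^\times.
\]
By \eqref{eq:germinf}, $\theta$ contributes nothing to $\widehat\phi_A(0)$. By \eqref{eq:volume}, $\Theta_1$ contributes $O(A^\beta)$. This proves the first bound. It also proves the second if $c\neq1/4$, since $\delta=0$ then forces $w=0$.

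For $c=1/4$ the set $\delta=0$ consists of the two lines $w=\xi(j\pm1)$, which meet at $0$. On them $\langle x,w\rangle=\xi(t\pm a)$. Poisson summation in the variable $u=t\pm a$ gives
\[
\sum_{\xi\in\ZZ^S}\widehat\phi_A\bigl(\xi(j\pm1)\bigr)=\sum_{u\in\ZZ^S}\int_{\QQ_S}h\Bigl(\frac{\|a\|}A\Bigr)\Theta(u\mp a+aj)\rmd a.
\]
As $a_q$ is confined to a compact subset of $\QQ_{S_\fin}^\times$, the weight $h(\|a\|/A)$ has integral $O(A)$. So $\theta$ contributes $O(A^\beta)$ by Lemma~\ref{lem:riemann}.

For $\Theta_1$, the term $u=0$ vanishes because $\theta_\infty$ vanishes there. In the other terms substitute $u'=u\mp2a$, so that $Q=uu'$. They contribute
\[
\ll T\sum_{u\neq0}\|u\|^{\frac\beta2-1}\int\|u'\|^{\frac\beta2-1}\rmd u',
\]
where $u$ and $u'$ are $O(A)$ at the real place and bounded at the finite places. The integral is $O(A^{\beta/2})$. In the sum write $u=\pm nq^\nu$; then the $\nu_i$ are bounded below and $\|u\|=n\ll A/q^\nu$. So the sum is $\ll\sum_\nu(A/q^\nu)^{\beta/2}\ll A^{\beta/2}$. The theorem follows.\qed

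\section{The smooth sum and the sharp sum}

For $\Re s>2$ put
\[
\Psi_w(s)=\int_{E_S}\|a\|^{-s}\,\Theta(x)\,\psi(-\langle x,w\rangle)\rmd x.
\]
This converges absolutely by \eqref{eq:volume} and Lemma~\ref{lem:afe}(2), and it does not involve $h$. By Fubini's theorem,
\begin{equation}\label{eq:mellin}
\widetilde h(s)\Psi_w(s)=\int_0^\infty\widehat\phi_A(w)A^{-s}\frac{\mathrm dA}A .
\end{equation}
Locally uniformly in $s$ we have $\widetilde h(s)=1+O(1/T)$, so $\widetilde h$ has no zero on a given compact set once $T$ is large. By Proposition~\ref{prop:fourier}, each $\Psi_w$ with $\delta\neq0$ therefore continues holomorphically to $\Re s>0$, and $\sum_{\delta\neq0}\|\delta\|^\eta|\Psi_w(s)|$ converges there locally uniformly for every $\eta$. By Theorem~\ref{thm:isotropic}, $\Psi_0$ and $\sum_{\delta=0}\Psi_w$ continue to $\Re s>1/2$. We may thus define
\begin{equation}\label{eq:cchi}
C_\chi=\Bigl[\sum_c\sum_{w\in\cO}\rho_\chi(\delta)\Psi_w(s)\Bigr]_{s=1},
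\end{equation}
where the bracket denotes the value of the continuation. Note that $C_\chi=0$ unless $\chi^2=\triv$.

\begin{theorem}\label{thm:asymptotic}
Under the hypotheses of Theorem~\ref{thm:main},
\[
\sum_{n<X}I_\cusp(f^{n^2})=\frac X{\zeta^S(2)}\sum_{\chi^2=\triv}C_\chi+O\bigl(X^{\frac34+\frac32\varrho+\varepsilon}\bigr).
\]
\end{theorem}
\begin{proof}
Let $1\leq T\leq X$ and $G(y)=\int_y^\infty h(u)\rmd u/u$. Then $G=1$ on $[0,1]$, $G=0$ beyond $1+1/T$, and $0\leq G\leq1$. Integrate Theorem~\ref{thm:poisson} against $\mathrm dA/A$ over $0<A\leq X$, and rescale $A$ in the term with modulus $m$. This gives
\[
\sum_nJ_\chi(n)\,G\Bigl(\frac nX\Bigr)=\sum_c\int_0^\infty\sum_{w\in\cO}\widehat\phi_A(w)\sum_{m\leq X/A}\chi(m)\lambda_m(\delta)\,\frac{\mathrm dA}A.
\]
The interchange is justified by Proposition~\ref{prop:fourier} with $\beta=3$.

Now apply Lemma~\ref{lem:pv} to the sum over $m$. By \eqref{eq:mellin}, its main term contributes $\kappa\,\widetilde h(1)\,C_\chi X$. By Proposition~\ref{prop:fourier}, its remainder for $\delta\neq0$ contributes
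\[
\ll T^{3+2\varepsilon}\int_0^\infty A^\varepsilon\min\Bigl(1,\frac XA\Bigr)\frac{\mathrm dA}A\ll T^{3+2\varepsilon}X^\varepsilon.
\]
For $\delta=0$ the remainder is the same for all $w$. By Theorem~\ref{thm:isotropic} it contributes
\[
\ll T\int_0^\infty A^{\frac12+\varepsilon}\min\Bigl(\sqrt{\frac XA},\frac XA\Bigr)\frac{\mathrm dA}A\ll TX^{\frac12+\varepsilon}.
\]
Replacing $G$ by the sharp cutoff affects $O(X/T)$ terms, each of size $O(X^{2\varrho+\varepsilon})$ by \eqref{eq:reduce}. Since $\widetilde h(1)=1+O(1/T)$, we obtain
\[
\sum_{n<X}J_\chi(n)=\kappa C_\chi X+O\Bigl(X^{3\varepsilon}\bigl(T^3+TX^{\frac12}+X^{1+2\varrho}T^{-1}\bigr)\Bigr).
\]
Take $T=X^{\frac14+\frac\varrho2}$. After renaming $\varepsilon$, the error is $O(X^{\frac34+\frac32\varrho+\varepsilon})$ for all $X\geq1$.

By M\"obius inversion, $I_\chi(n)=\sum_{d^2\mid n}\mu(d)\chi(d)^2J_\chi(n/d^2)$. The exponent of our error term exceeds $1/2$, so summing over $d\leq\sqrt X$ gives
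\[
\sum_{n<X}I_\chi(n)=\frac{\kappa C_\chi}{L^S(2,\chi^2)}X+O\bigl(X^{\frac34+\frac32\varrho+\varepsilon}\bigr).
\]
The theorem now follows from \eqref{eq:reduce}.
\end{proof}

\section{Computation of the main term}

It remains to write the leading coefficient in the form used in \cite{Che26}. Let $\Phi_w(s,\chi)$ be the integral $\Psi_w(s)$ with $H$ in place of $W$. This is the integral ${}_c\Phi_{\xi,\alpha}(s,\chi)$ of \cite[Section 8]{Che26}. For $w\neq0$ put $e_w(s)=\sum_{d^2\mid w}d^{2-2s}$. For $i\in\{0,-1\}$ put
\[
\cI_i=\sum_{\chi^2=\triv}\sum_{\nu\in\ZZ^r}\int_{\ZZ_{S_\fin}^\times}\int\frac{\theta_q(y,zq^\nu)}{\sqrt{|y^2-4zq^\nu|_q'}}\,\chi(z)\rmd y\rmd z,
\]
where $y$ runs over the elements of $\QQ_{S_\fin}$ with $\epsilon(y^2-4zq^\nu)=(i,1,\dots,1)$.

\begin{theorem}\label{thm:constants}
We have $\zeta^S(2)^{-1}\sum_\chi C_\chi=\ms A+\ms B+\ms C$, where
\begin{align*}
\ms A&=-\frac{2^{r-1}\pi\kappa^2}{\zeta^S(2)}\,\frac{\log q_1}{1-q_1^{-1}}\Bigl(\cI_0+\frac{1+q_1^{-1}}2\,\cI_{-1}\Bigr)\int_{-1}^1\frac{\theta_\infty^+(\tau)}{\sqrt{1-\tau^2}}\rmd\tau,\\
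\ms B&=\frac1{\zeta^S(2)}\sum_c\sum_{\substack{w\in\cO,\ \delta\neq0\\ 2\mid v_p(\delta)\ \forall p\notin S}}e_w(1)\,\Phi_w(1,\chi_\delta),\\
\ms C&=\frac1{2\zeta^S(2)}\sum_{\chi^2=\triv}\Bigl[\sum_{\substack{w=\xi(j\pm1)\\ 0\neq\xi\in\ZZ^S}}e_w(s)\,\Phi_w(s,\chi)\Bigr]_{s=1}\qquad(c=1/4).
\end{align*}
The series $\ms B$ converges absolutely. The series in $\ms C$ converges absolutely for $\Re s>2$ and continues holomorphically to $\Re s>1/2$.
\end{theorem}

Theorems~\ref{thm:asymptotic} and~\ref{thm:constants} together give Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:constants}}
Let $\chi^2=\triv$. We split the sum \eqref{eq:cchi} into two parts.

\underline{\emph{Case 1:}} $w\neq0$. Insert $W_\epsilon(y)=\sum_dd^{-2}H_\epsilon(d^2y)$ and substitute $x\mapsto d^2x$. For $\Re s>2$ this gives
\[
\Psi_w(s)=\sum_dd^{2-2s}\,\Phi_{d^2w}(s,\chi).
\]
Since $\rho_\chi(d^4\delta)=\rho_\chi(\delta)$, it follows that
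\[
\sum_w\rho_\chi(\delta)\Psi_w(s)=\sum_w\rho_\chi(\delta)\,e_w(s)\,\Phi_w(s,\chi),
\]
where the sums run either over all $w$ with $\delta\neq0$ or over all nonzero $w$ with $\delta=0$. The rearrangement is justified by \eqref{eq:mellin} and Proposition~\ref{prop:fourier} for $H$. For $\delta\neq0$ and $\Re s>0$ we have $|e_w(s)|\leq\|\delta\|$, so that proposition also lets us put $s=1$ term by term. This gives $\ms B$. The terms with $\delta=0$ give $\ms C$.

\underline{\emph{Case 2:}} $w=0$. Write $x_q=y+bj$, $R=2\sqrt c\,|a|_\infty$ and $t_\infty=R\tau$. The integral over $R$ is a Mellin transform of $W_\epsilon$, where $\epsilon=\epsilon(y^2-4cb^2)$. We find
\begin{align*}
\Psi_0(s)={}&2(4c)^{\frac{s-1}2}\int_{-1}^1\theta_\infty^+(\tau)(1-\tau^2)^{\frac s2-1}\rmd\tau\\
&\times\iint\widetilde W_\epsilon(s-2)\,\widehat\theta_q(\chi,y,cb^2)\,\bigl(|y^2-4cb^2|_q'\bigr)^{\frac s2-1}\,\frac{\mathrm dy\rmd b}{|b|_q^s}.
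\end{align*}
The integrals converge for $\Re s>0$, so we may put $s=1$. Scaling $(y,b)$ by $\ZZ_{S_\fin}^\times$ shows that only $\chi=\triv$ contributes, and that $\widehat\theta_q(\triv,\cdot,\cdot)$ may be replaced by $\kappa\theta_q$. Since $\QQ_{S_\fin}^\times=q^{\ZZ^r}\times\ZZ_{S_\fin}^\times$, any integrable $\varphi$ on $\QQ_{S_\fin}^\times$ satisfies
\[
\sum_c\int\varphi(cb^2)\frac{\mathrm db}{|b|_q}=\sum_{\nu\in\ZZ^r}\int_{\ZZ_{S_\fin}^\times}\varphi(z^2q^\nu)\rmd z
=\sum_{\chi^2=\triv}\sum_{\nu\in\ZZ^r}\int_{\ZZ_{S_\fin}^\times}\varphi(zq^\nu)\chi(z)\rmd z.
\]
Finally, $\zeta^S(0)=0$ and $\zeta(0)=-\frac12$ give
\[
\widetilde W_\epsilon(-1)=-\frac\pi2\lim_{u\to0}\frac1u\prod_{i=1}^r\frac{(1-q_i^{-2u})(1-\epsilon_iq_i^{u-1})}{1-\epsilon_iq_i^{-u}}.
\]
The $i$-th factor tends to $2(1-q_i^{-1})$ if $\epsilon_i=1$, and has a simple zero at $u=0$ otherwise. As $\epsilon_1\neq1$, the limit vanishes unless $\epsilon_2=\dots=\epsilon_r=1$. In that case
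\[
\widetilde W_\epsilon(-1)=-2^{r-1}\pi\kappa\,\frac{\log q_1}{1-q_1^{-1}}\cdot\frac{1-\epsilon_1q_1^{-1}}{1-\epsilon_1}.
\]
With $\rho_\triv(0)=\frac12$, these formulas show that $w=0$ contributes $\ms A$.\qed

\subsection{Relation with Cheng's constants}\label{subsec:relation}
This subsection is not part of the proof. The negative determinants allowed in \cite{Che26} contribute zero under Assumption~\ref{ass}, and changing the representatives $c$ only relabels $w$.

In \cite[Theorem 8.12]{Che26}, the Euler product multiplying $\Phi_w(1,\chi)$ is $\kappa^{-1}$ times the residue at $s=1$ of a Kloosterman-type series. In our notation that series is the left side of
\[
\sum_m\frac{\chi(m)}{m^{1+s}}\sum_{x\in\cO/m\cO}\lambda_m(Q(x))\,\psi\Bigl(\frac{\langle x,w\rangle}m\Bigr)
=\frac1{L^S(2s,\chi^2)}\sum_{d^2\mid w}\frac{\chi(d)^2}{d^{2s-2}}\sum_m\frac{\chi(m)\lambda_m(\delta/d^4)}{m^s}.
\]
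The equality follows from Lemmas~\ref{lem:coeff} and~\ref{lem:gauss}. By Lemma~\ref{lem:pv}, the residue for $w\neq0$ is $\kappa\rho_\chi(\delta)e_w(1)/\zeta^S(2)$. So the summands of our $\ms B$ and $\ms C$ are those of \cite{Che26}. The three amendments mentioned in the introduction are the following.

\begin{enumerate}
\item In \cite[Theorem 4.1]{Che26}, $\ms A$ has $\kappa$ in place of $\kappa^2$, and $1-q_1^{-2}$ in place of $1+q_1^{-1}$. Both differences arise in the proof of \cite[Proposition 4.7]{Che26}. There the residue $\kappa/2$ of $\zeta^S(2u-1)$ is entered as $1/2$, and the factor $1+q_1^{-1}$ is computed correctly but changes in the subsequent display.
\item In \cite{Che26} the sum $\ms B$ is restricted to $\xi\neq0$. The terms with $\xi=0$ and $\alpha\neq0$ belong to the double integrals treated as errors in the proofs of \cite[Propositions 4.6 and 4.7]{Che26}. Their integrands contain $L^S(u,\chi^2)$, and for $\chi^2=\triv$ the contour is moved across the pole at $u=1$ without collecting the residue. Our $\ms B$ restores these terms.
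\item In \cite{Che26} the series $\ms C$ is summed at $s=1$ term by term, using the rapid decay of $\Phi_w$ stated in \cite[Theorem 8.1]{Che26}. We could not verify that estimate along the lines $\delta=0$, and we do not use it. Whenever it holds, the two ways of summing $\ms C$ agree.
\end{enumerate}

\end{document}
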